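\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}

\title{Multispreads without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krotov and Mogilnykh determined the parameters of multispreads, and hence of
additive one-weight codes, in a range of cases that includes the alphabets of
orders $p^2$ ($p$ prime), $8$, $27$, and $16$. Their proof depends on six
multispreads found by computer. We give a short self-contained proof of the
whole characterization that can be checked by hand. Two of its ingredients give
further results: the characterization for $q=2$ and $m\equiv-1\bmod t$ with
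arbitrary pseudodimension~$t$, and a partition of $\FF_2^9$ into $13$ subspaces
of dimension~$3$ and $28$ subspaces of dimension~$4$, whose existence they left
open.

\medskip\noindent
\emph{Keywords:} multispreads, additive codes, one-weight codes,
vector space partitions, semifields.

\noindent
\emph{MSC 2020:} 51E23, 94B05.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power, and a $k$-subspace is a subspace of
dimension~$k$ over the field~$\FF_q$. Let $S$ be a multiset of $n$ subspaces
of~$\FF_q^m$, each of dimension at most~$t$, and put
$$
c(x)=\sum_{U\in S:\ x\in U}q^{t-\dim U},\qquad x\in\FF_q^m .
$$
Following \cite{Kro,KM}, we call $S$ a
\emph{$(\lambda,\mu)_q^{t,m}$-multispread} if $c(x)=\mu$ for all $x\ne0$ and
$c(0)=n+\lambda$. The number~$t$ is the \emph{pseudodimension}. We always
assume $\mu\ge1$. Clearly $\lambda\ge0$, and summing $c$ over the space gives
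\begin{equation}\label{eq:count}
\lambda+\mu(q^m-1)=n(q^t-1).
\end{equation}
The problem is to decide which parameters occur. We prove the following.

\begin{theorem}\label{th:main}
Let $1\le t\le m$, and assume one of the following:
\begin{itemize}
\item[\rm(a)] $t$ divides $m$;
\item[\rm(b)] $t=2$;
\item[\rm(c)] $t=3$, and $m\equiv1\bmod3$ or $q\in\{2,3\}$;
\item[\rm(d)] $t=4$, and $m\equiv2\bmod4$ or $q=2$;
\item[\rm(e)] $q=2$ and $m\equiv-1\bmod t$.
\end{itemize}
For integers $\lambda\ge0$ and $\mu\ge1$, a $(\lambda,\mu)_q^{t,m}$-multispread
exists if and only if
\begin{itemize}
\item[\rm(i)] $\lambda\equiv-\mu(q^m-1)\bmod (q^t-1)$;
\item[\rm(ii)] $\mu\ge q$, unless $t$ divides $m$;
\item[\rm(iii)] $(q,t,m,\mu)$ is neither $(2,4,5,2)$ nor $(2,4,5,3)$.
\end{itemize}
\end{theorem}

Cases (a)--(d), together with the easy case $m<t$
(Proposition~\ref{p:small}), form the main result of Krotov and
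Mogilnykh~\cite{KM}. It is proved there as a series of theorems and collected,
in the language of codes, in their Corollary~1. Case~(e) goes beyond~\cite{KM}
when $t\ge5$.

The proof in~\cite{KM} uses six multispreads found by computer, with parameters
\begin{equation}\label{eq:six}
(5,3)_2^{3,5},\quad (9,3)_2^{4,7},\qquad
(20,4)_3^{3,5},\quad (12,5)_3^{3,5},\qquad
(13,2)_2^{4,9},\quad (12,3)_2^{4,9}.
\end{equation}
Krotov and Kurz~\cite{KK} continued the computational study of the case $t=3$,
$m=5$. They classified the $(20,4)_3^{3,5}$-multispreads and also settled
$q=4$, which is outside the scope of Theorem~\ref{th:main}. We know of no
earlier proof for the alphabets of orders $8$, $27$, and $16$ that avoids a
computer.

Here each of the three pairs in~\eqref{eq:six} comes from one short
construction. The first uses the map $u\mapsto u^2$ in~$\FF_{2^t}$. The second
uses quadratic polynomials over~$\FF_9$ and a table with nine rows. The third
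uses Knuth's semifield of order~$32$. The series that hold for all~$q$, which
are treated separately in~\cite{KM}, follow from a single count in the dual
space. The general framework (duality, unions, and the step $m\mapsto m+t$) is
that of~\cite{KM}; we reprove the little that we need.

Section~\ref{s:codes} relates multispreads to codes and to multifold
partitions. Section~\ref{s:nec} contains the case $m<t$ and the necessary
conditions. The constructions are in Section~\ref{s:constr}, and
Section~\ref{s:char} completes the proof of Theorem~\ref{th:main}.

\section{One-weight codes and dual multifold partitions}\label{s:codes}

A \emph{one-weight $[n,m/t,w]_{q^t}$ code} is an $m$-subspace of $(\FF_q^t)^n$
in which every nonzero word has exactly $w$ nonzero blocks. A multiset of
subspaces is a \emph{$\nu$-fold partition} if each nonzero vector lies in
exactly $\nu$ of its members; for $\nu=1$ we speak of a \emph{partition}.

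Let $M$ be an $m\times nt$ matrix over~$\FF_q$, divided into $n$ blocks of $t$
columns, and let $U_i$ be the column span of the $i$th block. Every multiset
$S=\{U_1,\ldots,U_n\}$ of subspaces of dimension at most~$t$ arises in this
way. The number of nonzero blocks of the word $vM$ is
$\wt(v)=|\{i:\ v\notin U_i^\perp\}|$. The next lemma combines Theorems~1
and~3 of~\cite{KM}, which rest on \cite{Bon} and~\cite{EZ}.

\begin{lemma}\label{l:equiv}
For positive numbers $\mu$ and $w=\mu q^{m-t}$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $S$ is a $(\lambda,\mu)_q^{t,m}$-multispread for some $\lambda$;
\item[\rm(ii)] the rows of $M$ are a basis of a one-weight $[n,m/t,w]_{q^t}$ code;
\item[\rm(iii)] $\{U_1^\perp,\ldots,U_n^\perp\}$ is an $(n-w)$-fold partition.
\end{itemize}
\end{lemma}
\begin{proof}
Both (ii) and (iii) say that $\wt(v)=w$ for all $v\ne0$. For a nontrivial
additive character $\psi$ of~$\FF_q$, the Fourier transform of $c$ is
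$$
\hat c(v)=\sum_x c(x)\psi(v\cdot x)=q^t(n-\wt(v)).
$$
The transform is invertible. It sends the indicator $\delta$ of $\{0\}$ to~$1$,
and $1$ to $q^m\delta$. So $c-\mu$ is a multiple of $\delta$ if and only if
$\hat c-\mu q^m\delta$ is constant. The latter means that
$q^t\wt(v)=\hat c(0)-\hat c(v)=\mu q^m$ for all $v\ne0$.
\end{proof}

With~\eqref{eq:count}, the lemma translates Theorem~\ref{th:main} into coding
terms.

\begin{corollary}\label{c:codes}
Under the hypotheses of Theorem~\ref{th:main}, a one-weight $[n,m/t,w]_{q^t}$
code exists if and only if $w=\mu q^{m-t}$ and $n\ge\mu(q^m-1)/(q^t-1)$ for a
positive integer $\mu$ satisfying conditions {\rm(ii)} and {\rm(iii)} of that
theorem.
\end{corollary}

For constructions, we use Lemma~\ref{l:equiv} and~\eqref{eq:count} in the
following form.

\begin{corollary}\label{c:dual}
If $\FF_q^{t+s}$ has a $\nu$-fold partition into $\nu+\mu q^s$ subspaces of
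dimension at least~$s$, then a $(\lambda,\mu)_q^{t,t+s}$-multispread exists,
where $\lambda=\nu(q^t-1)-\mu(q^s-1)$.
\end{corollary}

\section{A special case and necessary conditions}\label{s:nec}

\begin{proposition}\label{p:small}
Let $m<t$ and $w=\mu q^{m-t}$. A $(\lambda,\mu)_q^{t,m}$-multispread with $n$
members, equivalently a one-weight $[n,m/t,w]_{q^t}$ code, exists if and only
if $w$ is an integer and $n\ge w$.
\end{proposition}
\begin{proof}
A weight is an integer not exceeding the length. Conversely, take $w$ copies
of $\FF_q^m$ and $n-w$ copies of~$\{0\}$.
\end{proof}

\begin{remark}
This agrees with \cite[Proposition~2]{KM}. In \cite[Corollary~1(g)]{KM}, the
bound on~$n$ from Corollary~\ref{c:codes} is stated also for $m<t$, and there
it should read $n\ge w$. For example, it would admit $q=t=2$, $m=1$, $w=3$,
$n=2$.
\end{remark}

\begin{proposition}\label{p:nec}
Conditions {\rm(i)--(iii)} of Theorem~\ref{th:main} are necessary.
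\end{proposition}
\begin{proof}
Condition (i) follows from~\eqref{eq:count}. For the others we argue as
in~\cite{KM}. A nonzero member of dimension $t-k$ has $q^k\le\mu$, and it
contributes $q^t-q^k$ to the sum $\sum_{x\ne0}c(x)=\mu(q^m-1)$.

If $\mu<q$, then always $k=0$. Hence $q^t-1$ divides $\mu(q^s-1)$, where $s$ is
the remainder of $m$ modulo~$t$. As $\mu(q^s-1)<q^{s+1}-1\le q^t-1$, we get
$s=0$.

If $(q,t,m)=(2,4,5)$ and $\mu\in\{2,3\}$, then every contribution is $14$
or~$15$. Neither $62$ nor $93$ is a sum of such numbers.
\end{proof}

\section{Constructions}\label{s:constr}

\subsection{Basic constructions}

Let $A$ and $B$ be vector spaces over~$\FF_q$, and let
$\circ\colon A\times B\to B$ be a bilinear map without zero divisors. For
$x\ne0$, the map $u\mapsto x\circ u$ is a bijection of~$B$. Therefore
\begin{equation}\label{eq:graphs}
\{0\}\times B\qquad\text{and}\qquad
G_u=\{(x,\,x\circ u):\ x\in A\},\quad u\in B,
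\end{equation}
form a partition of $A\times B$. Multiplication in $B=\FF_{q^b}$, with $A$ an
$a$-subspace of~$B$, gives a classical fact.

\begin{lemma}[\cite{Beu,Bu}]\label{l:std}
For $1\le a\le b$, the space $\FF_q^{a+b}$ has a partition into one
$b$-subspace and $q^b$ subspaces of dimension~$a$.
\end{lemma}

We say that $\mu$ is \emph{attained} for $(q,t,m)$ if a
$(\lambda,\mu)_q^{t,m}$-multispread with $\lambda<q^t-1$ exists.

\begin{lemma}\label{l:lift}
Let $t\le m$, and let $\mu$ be attained for $(q,t,m)$. Then a
$(\lambda,\mu)_q^{t,m'}$-multispread exists for every $m'\in\{m,m+t,m+2t,\ldots\}$
and every $\lambda\ge0$ with $\lambda\equiv-\mu(q^{m'}-1)\bmod(q^t-1)$.
\end{lemma}
\begin{proof}
Partition $\FF_q^{m+t}$ by Lemma~\ref{l:std}. Place the given multispread in
the $m$-subspace and add each of the $q^m$ other subspaces $\mu$ times. This
does not change~$\lambda$, so by induction $\mu$ is attained for $(q,t,m')$.
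By~\eqref{eq:count}, this $\lambda$ is the least nonnegative solution of the
congruence. Each added copy of $\{0\}$ increases it by $q^t-1$.
\end{proof}

\subsection{Twofold partitions by switching}

Both constructions in this subsection exchange the two families of subspaces
$\{g\cdot W\}$ and $\{L\cdot h\}$ of a bilinear product $L\cdot W$. This is a
standard device for partitions; see, e.g., \cite[Construction~I]{HL}. The first
one applies it to the well-known scattered subspace $\{(u,u^2)\}$,
cf.~\cite{BL}, and then projects.

\begin{proposition}\label{p:binary}
For $t\ge2$, the space $\FF_2^{2t-1}$ has a $2$-fold partition into
$2^{t-1}+1$ subspaces of dimension~$t$ and $2^t+1$ subspaces of
dimension~$t-1$.
\end{proposition}
\begin{proof}
Let $H$ be a $(t-1)$-subspace of $F=\FF_{2^t}$. In $F\times F$, consider the
subspaces
$$
\{(x,ax):\ x\in F\},\quad a\in(F\setminus H)\cup\{0\},
\qquad\text{and}\qquad
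\{(bu,bu^2):\ u\in H\},\quad b\in F\setminus\{0\}.
$$
Each $(x,y)$ with $x\ne0$ lies in exactly one of them. It is of the second kind
if $y/x\in H\setminus\{0\}$, with $u=y/x$ and $b=x/u$, and of the first kind
otherwise. None of them contains a vector $(0,y)$ with $y\ne0$. So their images
in $F\times(F/\FF_2)$ keep their dimensions, and cover twice every vector with
$x\ne0$ and no other nonzero vector. Add two copies of
$\{0\}\times(F/\FF_2)$.
\end{proof}

This answers the case $q=2$ of \cite[Problem~3]{KM} in all dimensions. The next
construction starts from the tangents to a conic over~$\FF_9$. Dually, this is
the projected oval that is used for a related packing problem in
\cite[Section~3]{KK}.

\begin{proposition}\label{p:ternary}
The space $\FF_3^5$ has a $2$-fold partition into $10$ subspaces of
dimension~$3$ and $28$ of dimension~$2$. It also has one into $6$ subspaces of
dimension~$3$ and $41$ of dimension~$2$.
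\end{proposition}
\begin{proof}
Write $\FF_9=\FF_3(i)$ with $i^2=-1$. The nonsquares are $\pm\alpha$ and
$\pm\beta$, where $\alpha=1+i$ and $\beta=1-i$. We work in the $5$-dimensional
space of polynomials
$$
V=\{zT^2+bT+c:\ z\in\FF_3,\ b,c\in\FF_9\},\qquad
\text{and put}\quad W=\FF_3T+\FF_9 .
$$
Take the $2$-subspace of constants and the ten $3$-subspaces $W$ and
$(T-a)W=\{f\in V: f(a)=0\}$, $a\in\FF_9$. Counting roots shows that they cover
every nonzero polynomial twice, except the following ones and their negatives:
\begin{itemize}
\item[(A)] $eT+c$ with $e\in i+\FF_3$, which is covered once;
\item[(B)] $T^2+bT+c$ with discriminant $b^2-c$ zero or a nonsquare, which is
covered once or not at all, respectively.
\end{itemize}
We supply what is missing with the help of this table.
$$
\begin{array}{cc|rrr|c}
e&-e^2&\delta_{-1}&\delta_0&\delta_1&\delta_1-\delta_{-1}\bmod\FF_3e\\ \hline
i  & 1  &-\beta & 0     &-\alpha& \phantom{-}0\\
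i  & 1  &\alpha &\alpha &-\beta & \phantom{-}1\\
i  & 1  &-\alpha&\beta  &\beta  & -1\\ \hline
i+1& i  & 0     &-\alpha&\beta  & -1\\
i+1& i  &\beta  &\alpha &\alpha & \phantom{-}1\\
i+1& i  &-\beta &-\alpha&-\beta & \phantom{-}0\\ \hline
i-1& -i &\alpha &-\beta & 0     & \phantom{-}1\\
i-1& -i &\beta  &\beta  &\alpha & -1\\
i-1& -i &-\alpha&-\beta &-\alpha& \phantom{-}0
\end{array}
$$
For each row and each $r\in\FF_3$, define three polynomials
$$
f_u=T^2+(r+ue)T+(r+ue)^2-\delta_u,\qquad u\in\{-1,0,1\}.
$$
In every row $\delta_{-1}+\delta_0+\delta_1=-e^2$, which gives
$f_{-1}+f_0+f_1=0$. So they span a $2$-subspace whose nonzero elements are, up
to sign, the three $f_u$ and
$$
f_{-1}-f_1=eT+(\delta_1-\delta_{-1})-re .
$$
By the last column, these $27$ subspaces cover each polynomial in~(A) once.
Next, fix $b\in\FF_9$. For each row, $b=r+ue$ has one solution $(r,u)$, and $u$
is the imaginary part of~$b$, the same for all rows. Hence the covered
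polynomials $T^2+bT+c$ are those whose discriminants form the
column~$\delta_u$. That column contains $0$ once and each nonsquare twice, as
(B) requires. This gives the first partition.

Now let $L=\FF_3T+\FF_3$. Our partition contains the four $3$-subspaces $gW$,
where $g\in L$ is nonzero and taken up to sign. Replace them by the thirteen
$2$-subspaces $Lh$, where $h\in W$ is nonzero and taken up to sign. Either
family covers a polynomial $f\ne0$ once for each factorization $f=gh$ with
$(g,h)\in L\times W$ taken up to sign. This gives the second partition.
\end{proof}

\subsection{A partition of $\FF_2^9$ from a semifield}

The following answers a question in \cite[Appendix~A.2]{KM}.

\begin{proposition}\label{p:nine}
The space $\FF_2^9$ has a partition into $13$ subspaces of dimension~$3$ and
$28$ subspaces of dimension~$4$.
\end{proposition}
\begin{proof}
Let $B=\FF_{32}$ and $\gamma\in B\setminus\FF_2$. Let $\varphi$ be the linear
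functional with values $0,1,1,1,0$ on the basis
$1,\gamma,\gamma^2,\gamma^3,\gamma^4$. We use Knuth's bilinear
product~\cite{Knu}
$$
x\circ u=xu+\varphi(x)u^2+\varphi(u)x^2 .
$$
It has no zero divisors. Indeed, if $x\circ u=0$ with $x,u\ne0$, then $x/u$ is
a root of a nonzero polynomial of degree at most~$2$ over~$\FF_2$. It therefore
lies in $\FF_4\cap\FF_{32}=\FF_2$, so $x=u$; but $x\circ x=x^2\ne0$.

Put $y=1+\gamma+\gamma^3$ and
$$
N=\langle y,\gamma y\rangle,\qquad
A_0=\langle\gamma+\gamma^2,\ \gamma^2+\gamma^3,\ 1+\gamma+\gamma^4\rangle,\qquad
C=y\,\langle\gamma+\gamma^2,\ \gamma^2+\gamma^3,\ \gamma^3+\gamma^4\rangle .
$$
As $\varphi$ vanishes on~$N$, we have $x\circ u=u(x+\varphi(x)u)$ for $u\in N$.
So $x\mapsto x\circ y$ sends the three generators of~$A_0$ to those of~$C$, and
$x\mapsto x\circ(\gamma y)$ sends them to $y(\gamma^2+\gamma^3)$,
$y(\gamma^3+\gamma^4)$, $y(\gamma+\gamma^3)$, which also lie in~$C$. By
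bilinearity and injectivity, $A_0\circ u=C$ for each of the three nonzero
$u\in N$.

Choose a $4$-subspace $A$ with $A_0\subset A\subset B$. For each nonzero
$u\in N$, the set $(A\setminus A_0)\circ u$ is a coset of~$C$ different
from~$C$. The sum of any two of these three cosets is the third, so they are
distinct and fill $B\setminus C$. In other words, the eight $2$-subspaces
$x\circ N$, $x\in A\setminus A_0$, together with~$C$, form a partition of~$B$.

In the partition~\eqref{eq:graphs} of $A\times B$, remove $\{0\}\times B$ and
the four $G_u$ with $u\in N$. This leaves $28$ subspaces of dimension~$4$. The
uncovered vectors are the $(0,v)$, $v\ne0$, and the $(x,v)$ with $x\ne0$,
$v\in x\circ N$. Each of them lies in exactly one of the $1+4+8$ subspaces
$$
\{0\}\times C,\qquad
G_u\cap(A_0\times B)\quad(u\in N),\qquad
\langle x\rangle\times(x\circ N)\quad(x\in A\setminus A_0).
$$
These have dimension~$3$ and contain no other nonzero vectors.
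\end{proof}

\section{Characterization of the parameters}\label{s:char}

\subsection{The case $m=t+s$, where $s$ divides $t$}

\begin{proposition}\label{p:div}
If $(t,s)$ is $(2,1)$, $(3,1)$, or $(4,2)$, then every $\mu\ge q$ is attained
for $(q,t,t+s)$. Every $\mu\ge4$ is attained for $(2,4,5)$.
\end{proposition}
\begin{proof}
In the last case put $(t,s)=(4,1)$. Let $P=(q^t-1)/(q^s-1)$, and write
$\mu=\nu P-j$ with $0\le j<P$. The multiplicative cosets of $\FF_{q^s}$ in
$\FF_{q^{t+s}}$ form a partition into $1+Pq^s$ subspaces of dimension~$s$. Take
$\nu$ copies of it. It suffices to reduce the number of members by $jq^s$,
keeping a $\nu$-fold partition into subspaces of dimension at least~$s$. For
then Corollary~\ref{c:dual} applies, with $\lambda=j(q^s-1)<q^t-1$.

For $s=1$, merging the $q+1$ one-dimensional subspaces of a $2$-subspace into
one member saves $q$ members. So it is enough to find $j$ subspaces of
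dimension~$2$, repetitions allowed, that cover no nonzero vector more than
$\nu$ times.

\emph{Case $(2,1)$.} If $\nu=1$, then $j\le1$. Otherwise $j\le q$, and we
choose among the kernels of the forms $x_0+ax_1+a^2x_2$, $a\in\FF_q$, any three
of which are independent.

\emph{Case $(3,1)$.} If $\nu=1$, then $j\le q^2+1$; otherwise $j\le2(q^2+1)$.
Choose from one or two copies of a partition of $\FF_q^4$ into $q^2+1$
subspaces of dimension~$2$.

\emph{Case $(4,1)$, $q=2$.} Partition $\FF_2^5$ into a $3$-subspace and eight
$2$-subspaces. If $\nu\ge2$, then $j\le14$, and two copies of the eight
suffice. If $\nu=1$, then $j\le11$. For $j\le8$ use the $2$-subspaces. For
$j>8$ use $j-3$ of them and also merge the $3$-subspace, which saves $6=3q$
members.

\emph{Case $(4,2)$.} The subgroup $\FF_{q^2}^*\FF_{q^3}^*$ of $\FF_{q^6}^*$ has
index $q^2-q+1$. Each of its cosets is the union of $q^2+q+1$ cosets of
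$\FF_{q^2}^*$, and also of $q+1$ cosets of~$\FF_{q^3}^*$. Switching from the
former to the latter saves $q^2$ members, and can be done $\nu(q^2-q+1)$ times.
This is enough: $j\le q^2-q+1$ if $\nu=1$, and $j\le q^2\le2(q^2-q+1)$
otherwise.
\end{proof}

The first and last cases give dual forms of configurations that occur
in~\cite{KM}: an oval, and the partitions of $\FF_q^6$ in their Corollary~5.

\subsection{The case $m=2t-1$}

\begin{proposition}\label{p:odd}
If $q=2$ and $t\ge3$, or if $q=t=3$, then every $\mu\ge q$ is attained for
$(q,t,2t-1)$.
\end{proposition}
\begin{proof}
We first use Corollary~\ref{c:dual} with $s=t-1$. For $\mu=q$,
Lemma~\ref{l:std} gives a partition with $1+q^t$ members, and $\lambda=q-1$.
For $q<\mu<2q$, Propositions~\ref{p:binary} and~\ref{p:ternary} give $2$-fold
partitions with $2+\mu q^{t-1}$ members. Here
$\lambda=2(q^t-1)-\mu(q^{t-1}-1)<q^t-1$, because $(q+1)(q^{t-1}-1)>q^t-1$.

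For $\mu\ge2q$ we use induction. Let $\lambda(\mu)$ be the least nonnegative
residue of $-\mu(q^m-1)$ modulo $q^t-1$, where $m=2t-1$. It is a multiple of
$q-1=\lambda(q)$. If $\lambda(\mu)>0$, then
$\lambda(\mu)=\lambda(\mu-q)+\lambda(q)$, and we take the union of the
multispreads for $\mu-q$ and for~$q$.

If $\lambda(\mu)=0$, then $k=(q^t-1)/(q-1)$ divides~$\mu$, since
$\gcd(q^t-1,q^m-1)=q-1$. Let $U$ be a $t$-subspace of~$\FF_{q^m}$. The
subspaces $aU$, $a\in\FF_{q^m}^*/\FF_q^*$, cover each nonzero vector $k$ times
(the usual multifold spread~\cite{Hir}). Take each of them $\mu/k$ times.
\end{proof}

\subsection{The case $t=4$, $m=9$, $q=2$}

\begin{proposition}\label{p:49}
The values $\mu=2$ and $\mu=3$ are attained for $(2,4,9)$.
\end{proposition}
\begin{proof}
In the partition of Proposition~\ref{p:nine}, take the $3$-subspaces once and
the $4$-subspaces twice. This is a $(13,2)_2^{4,9}$-multispread.

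Add to it all members of the partition~\eqref{eq:graphs} of the same space
$A\times B$. Then replace the $5$-subspace $\{0\}\times B$ and the $3$-subspace
$\{0\}\times C$ by the three $4$-subspaces between them (this switching is
borrowed from \cite[Lemma~5]{KM}). These three cover $\{0\}\times C$ three
times and the rest of $\{0\}\times B$ once. The result is a
$(12,3)_2^{4,9}$-multispread.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Necessity is Proposition~\ref{p:nec}. For sufficiency, let $s$ be the remainder
of $m$ modulo~$t$. By Lemma~\ref{l:lift}, it is enough that $\mu$ be attained
for $(q,t,m_0)$ for some $m_0\equiv s\bmod t$ with $t\le m_0\le m$.

If $s=0$, take $\mu$ copies of~$\FF_q^t$. Otherwise $\mu\ge q$, and the
hypotheses leave three possibilities. If $(t,s)$ is $(2,1)$, $(3,1)$, or
$(4,2)$, use Proposition~\ref{p:div}. If $s=t-1\ge2$ and either $q=2$ or
$q=t=3$, use Proposition~\ref{p:odd}. Finally, let $(q,t,s)=(2,4,1)$. For
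$\mu\ge4$ use Proposition~\ref{p:div}. For $\mu\in\{2,3\}$, condition~(iii)
gives $m\ge9$, and Proposition~\ref{p:49} applies.
\end{proof}

\end{document}
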